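\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\std}{std}

\title{Queues, stacks, and a refined Wilf-equivalence\\ for patterns of length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloom settled a conjecture of Dokos et al.\ on the major index by giving a
bijection $\Theta:S_n(1423)\to S_n(2413)$ that preserves descents,
right-to-left maxima, steps, and the positions of $n$ and $n-1$, and that
fixes every permutation avoiding both patterns. We give a short,
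self-contained proof of his theorem. Cut a permutation into blocks at its
right-to-left maxima and write down its entries from largest to smallest.
Avoiding 1423 forces the blocks to be served as a queue, avoiding 2413 forces
them to be served as a stack, and $\Theta$ trades one for the other. The proof
does not assume that the two patterns are Wilf-equivalent, so it also reproves
that theorem of Stankova.
\end{abstract}

\section{Introduction}

Let $S_n$ be the set of permutations $\pi=\pi_1\ldots\pi_n$ of
$\{1,\ldots,n\}$, with $S_0$ consisting of the empty permutation. For a word
$w$ of distinct numbers, $|w|$ is its length and $\std(w)$ is the permutation
whose entries are in the same relative order. An \emph{occurrence} of a pattern
$\tau$ in $w$ is a subsequence $u$ with $\std(u)=\tau$. If there is none, then
$w$ \emph{avoids} $\tau$, and $S_n(\tau)$ denotes the set of permutations in
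$S_n$ that do so. Two patterns are \emph{Wilf-equivalent} if they have equally
many avoiders of each length. Stankova~\cite{Stankova} used generating trees to
prove that 1423 and 2413 are Wilf-equivalent.

One can ask whether such an equivalence respects permutation statistics. Those
that concern us are the following. An index $i<n$ is a \emph{descent} of $\pi$
if $\pi_{i+1}<\pi_i$, and a \emph{step} if $\pi_{i+1}=\pi_i-1$. An index $i$ is
a \emph{right-to-left maximum} if $\pi_i$ is larger than every later entry, and
a \emph{left-to-right minimum} if $\pi_i$ is smaller than every earlier entry.
The \emph{major index} is the sum of the descents. Dokos et
al.~\cite[Conjecture 2.8]{Dokos} proposed the following.

\begin{conjecture}\label{conj}
For every $n$, the three sets $S_n(1423)$, $S_n(2314)$ and $S_n(2413)$ have the
same distribution of the major index.
\end{conjecture}

Bloom~\cite{Bloom} deduced this from a much stronger result,
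Theorem~\ref{thm:main} below. He defines a map by a recursion with three cases,
uses eight lemmas to show that it is injective and preserves the statistics,
and obtains surjectivity from Stankova's theorem. Later, Zhou, Zang and
Yan~\cite{ZZY} gave a bijection between the same two classes that preserves
descent tops, peaks and three further statistics
(see also~\cite[Theorem 18]{Burstein}). Their statistics are sets of values,
whereas those above are sets of positions.

In the next section we prove Bloom's theorem in full from two lemmas, each of
which treats both patterns at once. The recursion has a single case, the inverse
map is given by the same recipe, and no outside result is used.

Several ingredients are borrowed. Bloom splits off the last nonempty block
between right-to-left maxima together with some of the maxima that follow it,
and he uses steps to make the recursion reversible. We keep both ideas, and we
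arrive at the same map, as the closing remark explains. Exchanging a queue for a
stack is also a classical device. It relates nonnesting to noncrossing matchings
(see~\cite{KZ}) and 321-avoiding to 312-avoiding permutations
(see~\cite{Doyle}). Our contribution is to split off all the blocks at once, in
a way that is the same for both patterns and leaves this exchange as the only
difference between them.

\section{The Bijections}

We first state Bloom's theorem and its corollary.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $n$ there is an explicit bijection $\Theta:S_n(1423)\to S_n(2413)$
under which $\pi$ and $\Theta(\pi)$ have the same descents, the same
right-to-left maxima, the same steps, and the same positions of $n$ and of
$n-1$. It fixes every permutation that avoids both $1423$ and $2413$.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $n$ there is an explicit bijection $\Omega:S_n(2314)\to S_n(2413)$
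under which $\pi$ and $\Omega(\pi)$ have the same descents, the same
left-to-right minima, the same steps, and the same positions of $1$ and of $2$.
It fixes every permutation that avoids both $2314$ and $2413$.
\end{corollary}

\begin{proof}[Proof of corollary]
As in~\cite{Bloom}, conjugate $\Theta$ by the involution that sends $\pi$ to the
permutation with $i$th entry $n+1-\pi_{n+1-i}$. This involution exchanges
$S_n(2314)$ with $S_n(1423)$ and maps $S_n(2413)$ to itself. It moves a descent
or step from $i$ to $n-i$. It turns a left-to-right minimum, the entry $1$, or
the entry $2$ at position $i$ into a right-to-left maximum, the entry $n$, or
the entry $n-1$, respectively, at position $n+1-i$.
\end{proof}

Conjecture~\ref{conj} follows, since the descents determine the major index. The
plan for the Main Theorem is to take a permutation apart into a \emph{frame} and
some shorter \emph{pieces}, apply $\Theta$ to each piece, and reassemble.

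From now on $\tau$ is either 1423 or 2413. An occurrence of $\tau$ is then a
subsequence $x\,v\,y\,z$ with $x,y<z<v$, where $x<y$ if $\tau=1423$ and $x>y$ if
$\tau=2413$.

\begin{definitions}
Let $\pi\in S_n$ with $n\geq1$. Call the entries at its right-to-left maxima
\emph{records}, and write
\[
\pi=B_1\,r_1\,B_2\,r_2\ldots B_k\,r_k,
\]
where $n=r_1>\cdots>r_k$ are the records. The words $B_i$, which may be empty,
are the \emph{blocks}. An entry $e$ of a block is \emph{marked} if $e-1$ is a
record. The \emph{tail} $T_i$ lists in decreasing order the records $e-1$ with
$e\in B_i$. A record is \emph{tied} if it lies in some tail, and \emph{free}
otherwise. The \emph{pieces} of $\pi$ are
\[
\pi^{(i)}=\std(B_iT_i)\qquad(1\leq i\leq k).
\]
The \emph{frame} of $\pi$ consists of the numbers $b_i=|B_i|$ and $t_i=|T_i|$
together with the set of $j$ for which $r_j$ is free.
\end{definitions}

Thus $r_1$ is free, and a later record $r_j$ is free exactly when
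$r_j=r_{j-1}-1$. Since $r_j$ is the largest entry of $B_jr_j\ldots B_kr_k$,
\begin{equation}\label{eq:later}
r_j\in T_i\quad\text{implies}\quad i<j.
\end{equation}
Hence $B_iT_i$ is a subsequence of $\pi$. It omits $n$, so each piece is shorter
than $\pi$.

Let $P(b,t)$ be the set of permutations in $S_{b+t}$ whose last $t$ entries
decrease, include no two consecutive integers, and do not include $b+t$.
Membership in $P(b,t)$ depends only on the descents, the steps, and the position
of the largest entry. An equivalent condition is that the last $t$ entries
decrease and each of them is one less than one of the first $b$ entries. So an
element of $P(b,t)$ amounts to a permutation of length $b$ with $t$ of its
entries marked: to pass from the latter to the former, append the numbers
$e-\frac12$ for marked $e$ in decreasing order, and apply $\std$. In particular
$\pi^{(i)}\in P(b_i,t_i)$, and this piece encodes precisely the relative order
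of the entries of $B_i$ and which of them are marked.

We now describe how the blocks interleave.

\begin{definition}
Write the values $n,n-1,\ldots,1$, in this order, into their positions in $\pi$.
At any moment, the block $B_i$ is \emph{waiting} if $r_i$ has been written and
$B_i$ still has an empty position. Every value that is not a record goes to a
waiting block. We call $\pi$ \emph{$1423$-regular} if this is always the
leftmost waiting block, and \emph{$2413$-regular} if it is always the rightmost.
\end{definition}

Blocks begin to wait in order from left to right, so these are the rules of a
queue and of a stack. Writing a value in a block without completing it leaves
the set of waiting blocks unchanged, so under either rule the following value is
a record or goes to the same block. That is, if $\pi$ is $\tau$-regular, then
\begin{equation}\label{eq:stay}
e-1\in B_iT_i\quad\text{for every entry $e$ of $B_i$ other than the least.}
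\end{equation}

Next we put a frame and pieces back together.

\begin{definition}
Let $F$ be the frame of some permutation in $S_n$, and let
$\alpha_i\in P(b_i,t_i)$ for $1\leq i\leq k$. Use $F$ to divide $n$ empty
positions into blocks and record positions, and to label each record position
free or tied. Use $\alpha_i$ to rank the positions of the $i$th block from
highest to lowest and to mark $t_i$ of them. The \emph{next} record position is
the leftmost empty one. The \emph{$\tau$-assembly} of
$(F;\alpha_1,\ldots,\alpha_k)$ writes $n,n-1,\ldots,1$ in turn, as follows.
\begin{enumerate}
\item[(a)] If the next record position is free, or if the previous value went to
a marked position, write the value in the next record position.
\item[(b)] Otherwise write it in the highest empty position of the leftmost
waiting block if $\tau=1423$, or of the rightmost waiting block if $\tau=2413$.
\end{enumerate}
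\end{definition}

\begin{definition}
The map $\Theta$ fixes the empty permutation. If $\pi\in S_n(1423)$ has frame
$F$ and $k$ pieces, then $\Theta(\pi)$ is the $2413$-assembly of
$\bigl(F;\Theta(\pi^{(1)}),\ldots,\Theta(\pi^{(k)})\bigr)$.
\end{definition}

For example, $\pi=584913762$ has records $9,7,6,2$, of which $9$ and $6$ are
free. Its nonempty blocks are $B_1=584$ and $B_2=13$, with tails $T_1=7$ and
$T_2=2$. The nonempty pieces are therefore $2413$ and $132$, which $\Theta$
sends to $1423$ and $132$. The table shows where each value goes, with a star
for a marked position.
\[
\begin{array}{l|ccccccccc}
\text{value} & 9&8&7&6&5&4&3&2&1\\ \hline
\text{in $\pi$ (queue)}
  & r_1&B_1^*&r_2&r_3&B_1&B_1&B_2^*&r_4&B_2\\
\text{in $\Theta(\pi)$ (stack)}
  & r_1&B_1^*&r_2&r_3&B_2^*&r_4&B_2&B_1&B_1
\end{array}
\]
The new blocks are $182$ and $35$, and $\Theta(\pi)=182935764$.

Two lemmas justify the construction.

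\begin{lemma}\label{lem:avoid}
A nonempty permutation avoids $\tau$ if and only if it is $\tau$-regular and all
of its pieces avoid $\tau$.
\end{lemma}

\begin{proof}
Suppose $\pi$ avoids $\tau$. So do its pieces, as each $B_iT_i$ is a subsequence
of $\pi$. If $\pi$ is not $\tau$-regular, then some value $e$ is written while
two blocks $B_i$ and $B_j$ with $i<j$ are waiting, and it goes to $B_j$ if
$\tau=1423$, or to $B_i$ if $\tau=2413$. The other block later receives a value
$e'$, and $e'<e<r_j<r_i$. Then $e'\,r_i\,e\,r_j$ or $e\,r_i\,e'\,r_j$,
respectively, is an occurrence of $\tau$, a contradiction.

Conversely, suppose $\pi$ is $\tau$-regular and has an occurrence $x\,v\,y\,z$
of $\tau$. We find an occurrence in a piece. Neither $x$ nor $y$ is a record, so
$x\in B_i$ and $y\in B_j$ with $i\leq j$. If $i<j$, then $r_i>r_j\geq z>x,y$.
Both blocks are therefore waiting when the larger of $x$ and $y$ is written, and
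that value goes to $B_j$ if $\tau=1423$ and to $B_i$ if $\tau=2413$, contrary to
regularity. Hence $x,v,y$ all lie in $B_i$. If $z$ does too, we are done.
Otherwise let $e$ be the least entry of $B_i$ that exceeds $z$. Then
$z\leq e-1<v$ and $e-1\notin B_i$. As $x<e$, we get $e-1\in T_i$
from~\eqref{eq:stay}, and $x\,v\,y\,(e-1)$ is an occurrence of $\tau$ in
$B_iT_i$.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $F$ be the frame of some permutation in $S_n$, and let
$\alpha_i\in P(b_i,t_i)$ for $1\leq i\leq k$. Exactly one $\tau$-regular
permutation has frame $F$ and pieces $\alpha_1,\ldots,\alpha_k$, namely the
$\tau$-assembly of $(F;\alpha_1,\ldots,\alpha_k)$.
\end{lemma}

\begin{proof}
In any such permutation the records are written from left to right. A free
record comes at the very start or directly after the preceding record, and the
tied records are the values that come directly after marked entries. So a value
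is a record exactly when the condition in (a) holds, and by regularity every
other value is placed by (b). This proves uniqueness.

For existence, we first show that the assembly never gets stuck. A block
position is filled only when the next record position is tied or does not exist.
Hence each marked position is followed at once by a tied position, if one is
left, and tied positions are filled in no other way. There are $t_1+\cdots+t_k$
positions of each kind, so one is always left, and (a) never fails.

Suppose that (b) is called for but no block is waiting. If $j$ record positions
have been filled, then the first $j$ blocks are full. Some position is still
empty, so $j<k$, and the $(j+1)$st record position is tied because (a) does not
apply. The marks in the first $j$ blocks have already used $t_1+\cdots+t_j$ tied
positions. So more than $t_1+\cdots+t_j$ of the first $j+1$ record positions are
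tied, which contradicts~\eqref{eq:later} for the permutation from which $F$ was
taken.

The assembly therefore produces a permutation. Each record position is filled
before its own block and before all positions to its right, so the records lie
where $F$ prescribes. A value in a block is followed by a record exactly when
its position is marked, and the records arising in this way are those in tied
positions. Thus the frame is $F$ and the pieces are the $\alpha_i$. Regularity
holds by~(b).
\end{proof}

\begin{proof}[Proof of Main Theorem]
We use induction on $n$, the case $n=0$ being trivial. Fix the frame $F$ of a
permutation in $S_n$. By Lemmas~\ref{lem:avoid} and~\ref{lem:assemble}, taking
pieces is a bijection
\[
\{\pi\in S_n(\tau)\mid \pi\text{ has frame }F\}\;\longrightarrow\;
\prod_{i=1}^k\bigl(P(b_i,t_i)\cap S_{b_i+t_i}(\tau)\bigr),
\]
whose inverse is $\tau$-assembly. In each length $b_i+t_i<n$, the map $\Theta$
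is a bijection preserving descents, steps and the position of the largest entry.
It therefore carries each factor for $\tau=1423$ bijectively onto the same
factor for $\tau=2413$. So $\Theta:S_n(1423)\to S_n(2413)$ is a well-defined,
frame-preserving bijection, and its inverse is obtained by exchanging the two
patterns in the definition.

For the statistics, it suffices to read them off from the frame of a
$\tau$-regular permutation $\pi$ and the statistics of its pieces, in a way that
does not depend on $\tau$. The frame gives the right-to-left maxima and the
position of $n$. Let $n\geq2$. If $r_2$ exists and is free, then $n-1=r_2$.
Otherwise $n-1$ is not a record, so it lies in $B_1$, at the position of the
largest entry of $\pi^{(1)}$.

Now let $e,e'$ be adjacent entries of $\pi$, in that order. If $e=r_j$, they
form a descent, which is a step exactly when $B_{j+1}$ is empty and $r_{j+1}$ is
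free. If $e$ is the last entry of a block, they do not form a descent. Otherwise
both lie in one block $B_i$, and they form a descent in $\pi$ exactly when they
do in $\pi^{(i)}$. The same holds for steps: if $e'<e$, then $e-1\in B_iT_i$
by~\eqref{eq:stay}, so $e'=e-1$ exactly when $e'$ is the largest entry of
$B_iT_i$ below $e$.

Finally, let $\pi$ avoid both patterns. By Lemma~\ref{lem:avoid} it is
2413-regular and its pieces avoid both patterns, so by induction $\Theta$ fixes
them. The uniqueness in Lemma~\ref{lem:assemble} gives $\Theta(\pi)=\pi$.
\end{proof}

\begin{remark}
Although the proof does not need it, we indicate why $\Theta$ satisfies the
three cases of the recursion in the arXiv version of~\cite{Bloom}, and so is
Bloom's map. His first case says that $\Theta$ commutes with expanding an entry
into two entries that form a step. Here such an expansion either adds a free
record or expands an entry of one piece, where induction applies. His second
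case deletes $n$ from a permutation that has no steps and whose only nonempty
block is $B_1$. What remains is our $\pi^{(1)}$. His third case concerns a
permutation with no steps whose last nonempty block is $B_j$ with $j>1$, and it
places the image of $B_jr_jT_j$ on an interval of positions and an interval of
values. The stack does the same: after writing $r_j$, it fills $B_j$ and the
next $t_j$ record positions before it returns to an earlier block.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bloom}
{\sc J.~Bloom}, {\em A refinement of Wilf-equivalence for patterns of length 4},
J. Combin. Theory Ser. A, 124 (2014), pp.~166--177; arXiv:1305.6616.

\bibitem{Burstein}
{\sc A.~Burstein}, {\em Distribution of sets of descent tops and descent bottoms
on restricted permutations}, Discrete Math. Theor. Comput. Sci., 26:1 (2025),
Article 8; arXiv:2306.08065.

\bibitem{Dokos}
{\sc T.~Dokos, T.~Dwyer, B.~P. Johnson, B.~E. Sagan, and K.~Selsor},
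{\em Permutation patterns and statistics}, Discrete Math., 312 (2012),
pp.~2760--2775.

\bibitem{Doyle}
{\sc P.~G. Doyle}, {\em Stackable and queueable permutations},
arXiv:1201.6580 (2012).

\bibitem{KZ}
{\sc A.~Kasraoui and J.~Zeng}, {\em Distribution of crossings, nestings and
alignments of two edges in matchings and partitions}, Electron. J. Combin.,
13 (2006), Research Paper 33.

\bibitem{Stankova}
{\sc Z.~E. Stankova}, {\em Forbidden subsequences}, Discrete Math., 132 (1994),
pp.~291--316.

\bibitem{ZZY}
{\sc R.~D.~P. Zhou, Y.~Zang, and S.~H.~F. Yan}, {\em Further refinements of
Wilf-equivalence for patterns of length 4}, J. Combin. Theory Ser. A,
204 (2024), 105863.

\end{thebibliography}

\end{document}
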